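\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\barm}{\overline{M}}
\newcommand{\dM}{\partial M}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\epsilon}
\newcommand{\si}{\sigma}
\newcommand{\ze}{\zeta}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\Ric}{\operatorname{Ric}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}
\title[Normal forms for projectively compact metrics]
{Normal forms for projectively\\ compact metrics of all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all pseudo-Riemannian metrics on the interior of a manifold
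with boundary whose projective structure extends smoothly to the boundary,
while their Levi-Civita connection extends nowhere. In a collar of a whole
boundary component, such a metric takes one of two explicit forms, and the
data in these forms are subject to no differential equations. No assumption
is made on curvature, signature or volume growth.

It follows that the orders of projective compactness which occur for metrics
are exactly the numbers $2/k$ with $k$ a positive integer. The asymptotic
form which \v Cap and Gover proved sufficient for projective compactness is
shown to be necessary for every order other than one. For order one it fails
precisely at the end points of null geodesics, where our second form replaces
it. We also describe the boundary of the set on which an arbitrary solution
of the metricity equation is non-degenerate.
\end{abstract}

\maketitle

\section{Introduction}\label{1}

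Consider a smooth manifold with boundary $\barm=M\cup\dM$ of dimension
$n+1\geq2$, and a pseudo-Riemannian metric $g$ on the interior $M$, with
Levi-Civita connection $\nabla$. Following \v Cap and Gover \cite{CG1}, one
calls $g$ \emph{projectively compact of order} $\al>0$ if, for local defining
functions $\rho$ of the boundary, the connection
$$
\hat\nabla_\xi\eta=\nabla_\xi\eta+\tfrac{d\rho(\xi)}{\al\rho}\eta
+\tfrac{d\rho(\eta)}{\al\rho}\xi
$$
is smooth up to $\dM$. The geodesic paths of $g$ then continue to the
boundary, as they do in the Klein model of hyperbolic space ($\al=2$) and in
the radial compactification of Minkowski space ($\al=1$). Theorem 2.6 of
\cite{CG1} gives a sufficient condition: $k=2/\al$ is an integer and, locally,
\begin{equation}\label{CGform}
g=C\frac{d\rho^2}{\rho^{2k}}+\frac{h}{\rho^k}.
\end{equation}
Here $C$ and $h$ are smooth up to the boundary, $C$ has no zeros, $h$ is
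non-degenerate on $T\dM$, and $\rho^{-k}\xi\cdot C$ is smooth for all vector
fields $\xi$ with $d\rho(\xi)=0$. This raises three questions. Can other
orders occur? Is \eqref{CGform} necessary? And what replaces it where it
fails, as it does in the null directions of Minkowski space?

Answers are known in special cases. Necessity was proved in \cite{CG1} for
Einstein metrics, away from null infinity in the Ricci-flat case, and in
\cite[Theorem 7]{CG2} for all metrics of order two. For order one, the recent
article \cite{CG4} gives an asymptotic form at every boundary point, and
characterizes projective compactness by differential conditions on its
coefficients. It assumes that the Ricci curvature vanishes asymptotically in
tangential directions. (It also treats a weaker notion, pre-compactness, for
which the projective structure need not extend. We do not consider this
notion.) For metrics which are given in a form that is asymptotically flat at
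space-like or time-like infinity, projective compactness is equivalent to
constancy of the mass aspect \cite{BCH}.

One may also ask what follows from extension of the projective structure
alone, assuming that $\nabla$ itself extends nowhere. We call such metrics
\emph{projectively extendible}. They are known to be projectively compact of
order two if the scalar curvature is bounded away from zero \cite{CG3}. They
are of order one if they are Ricci-flat \cite{CG1}, or scalar-flat with a
metricity tractor of constant rank \cite{FG}.

In this article we classify all projectively extendible metrics near the
boundary. The components of the boundary can be treated separately, so
\emph{we assume throughout that $\dM$ is connected}. It need not be compact.
Our main result, Theorem \ref{main}, says that $g$ is projectively extendible
if and only if there is a collar of $\dM$ in which either
\begin{equation}\label{A}
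g=\ep\frac{dx^2}{f(x)^2}+\frac{h}{f(x)}
\end{equation}
or
\begin{equation}\label{B}
g=s\frac{d\rho^2}{\rho^4}-\frac{ds\odot d\rho}{\rho^3}+\frac{h}{\rho^2}.
\end{equation}
Here $x$, respectively $\rho$, is the collar coordinate, $\ep=\pm1$, $f$ is a
smooth function of one variable with $f(0)=0$, and $s$ is a smooth function
on $\dM$. The tensor $h$ is smooth and has only tangential components. Apart
from non-degeneracy, these data are arbitrary. We obtain the following
consequences.
\begin{itemize}
\item The orders of projective compactness of metrics are exactly
$2,1,\frac23,\frac12,\dots$. For $\al\neq1$, and for all $\al$ in Riemannian
signature, \eqref{CGform} is equivalent to projective compactness. For
$\al=1$ it is available exactly off the \emph{null points}, which form a
hypersurface in $\dM$, possibly empty. See Theorem \ref{finite}.
\item For $k\geq2$, and away from null points, one can always arrange that
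$C=\ep(1+m\rho^{k-1})^2$, where the constant $m$ is an invariant. A single
null point forces $\al=1$ and $m=0$ along the whole boundary, see Proposition
\ref{null}.
\item A projectively extendible metric is automatically projectively compact,
unless it has the form \eqref{A} with $f$ vanishing to infinite order. The
Ricci curvature along one geodesic decides this and determines the order, see
Proposition \ref{ricci}.
\end{itemize}
Finally, Theorem \ref{locus} shows that the same classification governs the
degeneration of every solution of the metricity equation on a projective
manifold. The rank assumptions of \cite{FG} are not needed for this.

The proofs rest on the Gauss lemma for geodesics issuing from an interior
point. We combine it with the classical quadratic first integral attached to
a solution of the metricity equation. The use of this integral to control the
rank of a solution is familiar from the theory of geodesically equivalent
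metrics, see \cite{BM}. Fixing a collar by a non-characteristic eikonal
equation is modelled on \cite{GL}. For order one, \eqref{A} corresponds to
the gauges of \cite{BS,JS}, while in Lorentzian signature \eqref{B} has the
shape of the scattering metrics of \cite{BVW}. In those works the asymptotic
behavior of the metric is a hypothesis, whereas here it has to be derived.

\section{Projectively extendible metrics}\label{2}

\subsection{The metricity equation}\label{2.1}
Connections are torsion free, and ``smooth'' means $C^\infty$ up to the
boundary unless the domain is specified otherwise. For a one-form $\Upsilon$
we write $\nabla+\Upsilon$ for the connection
$\nabla_\xi\eta+\Upsilon(\xi)\eta+\Upsilon(\eta)\xi$. These connections make
up the projective structure of $\nabla$. We put
$\beta\odot\gamma=\frac12(\beta\otimes\gamma+\gamma\otimes\beta)$.

\begin{definition}
A metric $g$ on $M$ is \emph{projectively extendible} if the projective
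structure of $\nabla$ extends smoothly to $\barm$, and there is no boundary
point near which $\nabla$ extends smoothly.
\end{definition}

Fix a smooth positive volume density $\nu$ on $\barm$, and define on $M$
$$
\tau=\big(\nu/\vol(g)\big)^{2/(n+2)},\qquad D=\nabla+\tfrac{d\tau}{2\tau},
\qquad \ze=\tau^{-1}g^{-1},\qquad K=\tau^2g .
$$
Then $D$ is the unique connection in the projective class with $D\nu=0$, so
the projective structure extends if and only if $D$ is smooth. In frames of
unit $\nu$-volume we have
\begin{equation}\label{det}
\tau=\pm\det\ze,\qquad K=\pm\adj\ze,
\end{equation}
where $\adj$ is the adjugate and the sign is that of $\det g$. From
$\nabla g=0$ one obtains the \emph{metricity equation}
\begin{equation}\label{met}
D_a\ze^{bc}=\delta_a^b\mu^c+\delta_a^c\mu^b,
\qquad \mu^c=\tfrac1{n+2}D_a\ze^{ac}.
\end{equation}
We use one result from the literature \cite[Proposition 3]{CG3}, which is
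based on the prolongation of \eqref{met} in \cite{EM}: \emph{if the
projective structure of $g$ extends smoothly to $\barm$, then so does $\ze$.}
In that case $\mu$, $\tau$ and $K$ are smooth as well.

For any solution of \eqref{met}, degenerate or not, with $\tau$ and $K$
defined by \eqref{det}, we have
\begin{equation}\label{ids}
\ze(\beta)\cdot\tau=2\beta(\mu)\,\tau\quad\text{for all one-forms }\beta,
\qquad D_{(a}K_{bc)}=0 .
\end{equation}
Indeed, differentiating the determinant gives
$\tau_a:=D_a\tau=2K_{ab}\mu^b$, and $\ze K=\tau\operatorname{id}$ yields the
first identity. Where $\tau\neq0$, differentiating $K=\tau\ze^{-1}$ gives
$\tau D_aK_{bc}=\tau_aK_{bc}-\frac12\tau_bK_{ac}-\frac12\tau_cK_{ab}$. So
$D_{(a}K_{bc)}$ is a universal polynomial in $\ze$ and $\mu$ which vanishes
for invertible $\ze$, and hence identically. This second identity says that
$K(c',c')$ is constant along each $D$-geodesic $c$.

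\begin{prop}\label{basic}
(i) If $g$ is projectively extendible, then along $\dM$ we have $\tau=0$ and
$\ze(d\rho)=0$, and $K$ is a multiple of $d\rho^2$.

(ii) The metric $g$ is projectively compact of order $\al$ if and only if it
is projectively extendible and $\rho^{-2/\al}\tau$ is smooth and positive. In
that case $2/\al$ is an integer.
\end{prop}
\begin{proof}
(i) Near a boundary point with $\tau\neq0$, the connection
$\nabla=D-\frac{d\tau}{2\tau}$ would be smooth. So $\tau=0$ on $\dM$. If a
vector field $\ze(\beta)$ were transversal to $\dM$ somewhere, then an
integral curve of $\pm\ze(\beta)$ would enter $M$ from the boundary. By
\eqref{ids}, $\tau$ would vanish along it, which is impossible. Hence
$\ze(d\rho)=0$ on $\dM$, and the claim on $K$ follows from \eqref{det}.

(ii) If $\nabla+\frac{d\rho}{\al\rho}$ is smooth, then $\nabla$ is not, so
$g$ is projectively extendible. If $D$ is smooth, then
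$\nabla+\frac{d\rho}{\al\rho}$ is smooth exactly when
$d\log(\rho^{-2/\al}\tau)$ is. Smoothness of $\tau$ then implies smoothness
of $\rho^{2/\al}$.
\end{proof}

For a projectively extendible metric we write
$\dM=\dM_+\cup\dM_0\cup\dM_-$, according to whether $K$ is a positive, zero
or negative multiple of $d\rho^2$. The points of $\dM_0$ are the \emph{null
points}. Since $K(c',c')$ is constant, a geodesic which meets the boundary
transversally is null exactly if it ends in a null point.

The next lemma describes the zeros of $K$. We write $O(j)$ for terms which
vanish to order at least $j$ at the point in question. If this is a boundary
point, we first extend all data smoothly across the boundary. The proof uses
\eqref{met} only at the point itself.

\begin{lemma}\label{corank}
Let $\ze$ solve \eqref{met}, and suppose that $K_p=0$ but $(DK)_p\neq0$. Then
$\ze_p$ has corank two. There are coordinates $(a,b,y^1,\dots,y^{n-1})$
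centered at $p$ and a one-form $\beta$ such that the matrix $\ze(dy^i,dy^j)$
is invertible, $\beta(\mu)=1$ at $p$, and
$$
\tau=c\,b^2+O(3)\ \text{ with }c\neq0,\qquad
\ze(\beta)=(2a+O(2))\partial_a+(b+O(2))\partial_b .
$$
\end{lemma}
\begin{proof}
As $\adj\ze_p=0$, the corank is at least two. If it were larger, all
$n\times n$ minors of $\ze$ would be $O(2)$, contradicting $(DK)_p\ne0$.
Choose coordinates $(z^1,z^2,y)$ centered at $p$ in which the Christoffel
symbols of $D$ vanish at $p$, and such that $dz^1,dz^2$ span $\ker\ze_p$.
Then $Z=(\ze(dy^i,dy^j))$ is invertible near $p$. Subtracting from $dz^i$ a
combination of the $dy^j$, with coefficients vanishing at $p$, we obtain
forms $\beta^1,\beta^2$ with $\ze(\beta^i,dy^j)=0$. In the coframe
$(\beta^i,dy^j)$ we have $\ze=\operatorname{diag}(S,Z)$, and \eqref{met} gives
$$
S^{ij}=\ze(dz^i,dz^j)+O(2)=z^i\mu^j+z^j\mu^i+O(2),\qquad \mu^i:=dz^i(\mu_p).
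$$
If $\mu^1=\mu^2=0$, then $S=O(2)$ and hence $K=O(2)$, which is excluded.
After a linear change from $(z^1,z^2)$ to $(a,b)$ we may thus assume
$(\mu^1,\mu^2)=(1,0)$. Then
$S=\left(\begin{smallmatrix}2a&b\\ b&0\end{smallmatrix}\right)+O(2)$, so
$\det S=-b^2+O(3)$. The claims follow with $\beta=\beta^1$.
\end{proof}

\subsection{Polar coordinates}\label{2.2}
Let $g$ be projectively extendible and let $p\in\dM$. Extend $D$ across the
boundary near $p$, and take a $D$-geodesic which leaves $p$ transversally
into $M$. Choose a point $q\in M$ on it, so close to $p$ that the segment
between them meets $\dM$ only in $p$ and has no conjugate points. By the
inverse function theorem there are a connected neighborhood $V$ of $p$ in
$\dM$ and a smooth family of $D$-geodesics
$$
c_z(t)=\exp^D_q(t\,Y(z)),\qquad c_z(1)=z\in V,
$$
containing this segment. Shrinking $V$, each $c_z$ lies in $M$ for
$0\leq t<1$ and is transversal to $\dM$ at $t=1$. Thus $(t,z)$ are
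coordinates near $p$, and $1-t$ is a defining function. We put
$$
T=\partial_t,\qquad Q=K(T,T)=K_q(Y(z),Y(z)),\qquad
\Phi(t,z)=\int_0^t\frac{dt'}{\tau(c_z(t'))}.
$$
The function $Q$ depends only on $z$, and its sign describes the
decomposition of $V$ into $\dM_\pm$ and $\dM_0$.

\begin{lemma}\label{gauss}
(i) The vector field $E=\tau\Phi T$ and the function $\si=Q\Phi^2$ satisfy
$g(E,E)=\si$ and $2g(E,\cdot)=d\si$. Consequently,
\begin{equation}\label{G}
K(T,\cdot)=\tau\big(\tfrac12\Phi\,dQ+Q\,d\Phi\big).
\end{equation}

(ii) At each zero of $Q$ we have $dQ\neq0$. Hence $\dM_0$ is a smooth
hypersurface in $\dM$, possibly empty, and $DK\neq0$ at its points.
\end{lemma}
\begin{proof}
(i) From $D_TT=0$ we get $\nabla_T(\tau T)=0$. So $\Phi$ is an affine
parameter for $\nabla$ along $c_z$, and $c_z(t)=\exp^g_q(X)$ with
$X=\tau(q)\Phi(t,z)Y(z)$. The differential of $\exp^g_q$ at $X$ maps $X$ to
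$E$, and it maps $dX(\xi)$ to $\xi$ for each tangent vector $\xi$. Since
$g_q(X,X)=\si$, the Gauss lemma gives the first two identities. Multiplying
the second one by $\tau/(2\Phi)$ gives \eqref{G}.

(ii) The function $t^2Q$ is the pullback of the non-degenerate quadratic form
$K_q$ along the local diffeomorphism $(t,z)\mapsto tY(z)\neq0$. So
$2tQ\,dt+t^2dQ$ has no zeros. At a null point, $dQ(\xi)=(D_\xi K)(T,T)$.
\end{proof}

\subsection{Two sufficient forms}\label{2.3}
A \emph{collar} is a diffeomorphism, equal to the identity on $\dM$, from a
neighborhood of $\dM$ onto a neighborhood of $\{0\}\times\dM$ in
$[0,\infty)\times\dM$. We shrink collars freely, and also use local ones. A
smooth symmetric tensor field $h$ is \emph{tangential} if it vanishes upon
insertion of the coordinate vector field of the first factor.

We say that $g$ \emph{has the form} \eqref{A} if this formula holds with
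$\ep=\pm1$, with $f$ smooth on an interval $[0,\delta)$, $f(0)=0$ and $f>0$
otherwise, and with $h$ tangential and non-degenerate on $T\dM$. We say that
$g$ \emph{has the form} \eqref{B} if that formula holds with
$s\in C^\infty(\dM)$ and $h$ tangential, and if
\begin{equation}\label{matrix}
\begin{pmatrix}s&-\frac12ds\\ -\frac12ds&h\end{pmatrix}
\end{equation}
is non-degenerate on $\mathbb R\oplus T\dM$ along the boundary.

For coordinates $(\rho,z^i)$, the fields $\rho\partial_\rho,\partial_i$ form
a basis for the vector fields tangent to $\dM$. A \emph{b-metric} in the
sense of Melrose \cite{Mel} is a metric whose matrix in this frame is smooth
and invertible up to the boundary. For \eqref{B}, the matrix of $\rho^2g$ is
\eqref{matrix}, so $\rho^2g$ is a b-metric.

\begin{prop}\label{suff}
(i) A metric of the form \eqref{A} is projectively extendible, $\tau/f(x)$ is
smooth and positive, and there are no null points.

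(ii) A metric of the form \eqref{B} is projectively compact of order one, and
$\dM_0=\{s=0\}$.
\end{prop}
\begin{proof}
(i) Use the index $0$ for $x$, and $i,j,l$ for coordinates on $\dM$. The
Christoffel symbols of $\nabla+\frac{f'}{2f}dx$ are
\begin{gather*}
\hat\Gamma^0_{00}=\hat\Gamma^i_{00}=\hat\Gamma^0_{0j}=0,\qquad
\hat\Gamma^i_{0j}=\tfrac12h^{il}\partial_xh_{lj},\\
\hat\Gamma^0_{ij}=\tfrac\ep2(f'h_{ij}-f\partial_xh_{ij}),\qquad
\hat\Gamma^l_{ij}=\Gamma^l_{ij}(h),
\end{gather*}
and all of them are smooth. The density $f^{(n+2)/2}\vol(g)$ is smooth and
positive, and hence so is $u=\tau/f$. As the parallel density $\vol(g)$ blows
up, $\nabla$ extends nowhere. Finally, $K=u^2(\ep\,dx^2+fh)$ has no zeros.

(ii) Put $G=\rho^2g$, $E=-\rho\partial_\rho$ and $h'=\partial_\rho h$. The
form $g(E,\cdot)=\frac12d(s/\rho^2)$ is closed, so
$2g(\nabla_\xi E,\eta)=(\mathcal L_Eg)(\xi,\eta)$. Since
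$\mathcal L_Eg=2g-h'/\rho$, we obtain
$\nabla_\xi E=\xi-\frac\rho2G^{-1}(h'(\xi,\cdot))$. For
$\hat\nabla=\nabla+\frac{d\rho}\rho$ this becomes
$$
\hat\nabla_\xi\partial_\rho=\tfrac12G^{-1}(h'(\xi,\cdot)),
$$
which is smooth. For $e\in\{\rho\partial_\rho,\partial_l\}$ the Koszul
formula shows that $\rho^2g(\nabla_{\partial_i}\partial_j,e)$ is smooth. As
$G$ is a b-metric,
$\hat\nabla_{\partial_i}\partial_j=\nabla_{\partial_i}\partial_j$ is smooth,
too. So $g$ is projectively compact of order one. By Proposition \ref{basic},
$K$ is a positive multiple of $\rho^4g$, whose boundary value is
$s\,d\rho^2$.
\end{proof}

\section{Normal forms and the order of projective compactness}\label{3}

In Sections \ref{3.1} to \ref{3.3}, $g$ is a projectively extendible metric.

\subsection{Distance functions}\label{3.1}
Away from null points, the form \eqref{A} comes from solutions of the eikonal
equation whose gradient lines are well behaved at the boundary.

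\begin{definition}
An \emph{adapted distance function} on an open set $U\subset\barm$ is a
function $r\in C^\infty(U\cap M)$ with $g^{-1}(dr,dr)=\ep=\pm1$, such that
$v=-\ep\ze(dr)$ extends smoothly to $U$ and points strictly inward along
$\dM$.
\end{definition}

We then have $K(v,v)=\ep$, so $U\cap\dM\subset\dM_\ep$. Conversely, Lemma
\ref{gauss} shows that $r=\sqrt{|Q|}\,\Phi$ is an adapted distance function
near each point of $V\setminus\dM_0$, with $v=-T/\sqrt{|Q|}$.

\begin{lemma}\label{local}
Let $r$ be an adapted distance function near $p\in\dM$.

(i) There is a local collar around $p$ in which $g$ has the form \eqref{A},
with $dr=-dx/f(x)$, $\tau=uf(x)$ and $v=u^{-1}\partial_x$ for a smooth
positive function $u$.

(ii) Any other adapted distance function near $p$ equals $r+w$ with $w$
smooth. Each germ of a smooth function on $\dM$ is the boundary value of
exactly one germ of such a function $w$.
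\end{lemma}
\begin{proof}
(i) The one-form $\theta=-\tau\,dr=\ep K(v,\cdot)$ is smooth, $\theta(v)=1$,
and $\theta\wedge d\theta=0$. By Proposition \ref{basic} it is a positive
multiple of $d\rho$ along $\dM$. In coordinates $(\rho,z^i)$, its kernel is
therefore spanned by commuting vector fields $\partial_i+b_i\partial_\rho$
which are tangent to the boundary. Their flows exist up to the boundary, and
as in the Frobenius theorem they give $\theta=u\,dx$ for a defining function
$x$ and a smooth $u>0$. Since $dr=-(u/\tau)dx$ is closed, the smooth function
$\tau/u$ is locally a function $f$ of $x$ alone. It vanishes at $x=0$ and is
positive otherwise.

As $dx(uv)=1$, the flow of $uv$ defines a local collar with $\partial_x=uv$.
This field is $g$-orthogonal to the level sets of $x$. So in the interior $g$
is given by \eqref{A} for some family $h$ of metrics on these level sets, and
\begin{equation}\label{zeta}
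u\ze=\ep f\,\partial_x\otimes\partial_x+h^{-1}.
\end{equation}
Hence $h^{-1}$ is smooth. Since $\det\ze=\pm uf$, the determinant of $h^{-1}$
does not vanish on the boundary. So $h$ is smooth and non-degenerate.

(ii) Let $\tilde r=r+w$ be adapted, and write $d_z$ for the tangential
differential. By \eqref{zeta}, both $f\partial_x\tilde r$ and
$d_z\tilde r=d_zw$ are smooth, and the former is negative on $\dM$. The
eikonal equation gives
$$
1-f\partial_xw=-f\partial_x\tilde r=\sqrt{1-\ep f\,h^{-1}(d_zw,d_zw)}.
$$
The right hand side differs from $1$ by a smooth multiple of $f$. So $dw$,
and hence $w$, is smooth. Conversely, for smooth $w$ the field
$-\ep\ze(dr+dw)$ is smooth and points inward, and the eikonal equation for
$r+w$ is equivalent to
$$
2\partial_xw=f\,(\partial_xw)^2+\ep\,h^{-1}(d_zw,d_zw).
$$
Since $f(0)=0$, this equation determines $\partial_xw$ on the boundary and is
non-characteristic there. The method of characteristics gives a unique local
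solution with prescribed boundary value.
\end{proof}

Suppose that $f$ vanishes at $0$ to finite order $k$. A primitive of $dx/f$
is then the sum of a smooth multiple of $x^{1-k}$ and a term $m\log x$. We
call the constant $m$ the \emph{residue}. Along any smooth transversal curve
$x\mapsto(x,z(x))$, the length element
$f^{-1}\sqrt{1+\ep f\,h(z',z')}\,dx$ differs from $dx/f$ by a smooth
one-form. So $m$ is the coefficient of the logarithm in the arc length of any
such curve, and this coefficient is unchanged by a smooth reparametrization.
Thus $m$ is independent of all choices and is locally constant on
$\dM\setminus\dM_0$.

\subsection{The effect of null points}\label{3.2}
By Lemma \ref{local}, the order of vanishing of $\tau$ is locally constant on
$\dM\setminus\dM_0$. The central step is to control both this order and the
residue across $\dM_0$.

\begin{prop}\label{null}
Suppose that $\dM_0\neq\emptyset$. Then, along all of $\dM$:

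(i) The function $\tau/\rho^2$ is smooth and positive.

(ii) $G=\rho^2g$ is a b-metric.

(iii) The residue vanishes on $\dM\setminus\dM_0$, and in every system of
polar coordinates $1/\Phi$ extends to a defining function.
\end{prop}
\begin{proof}
(i) Take polar coordinates around a null point $p$, and shrink $V$ so that
$V\setminus\dM_0$ consists of the two sides of the hypersurface $\{Q=0\}$.
By Lemmas \ref{gauss} and \ref{corank}, $\tau$ vanishes at $p$ to order
exactly two. Apply Lemma \ref{local} to $r=\sqrt{|Q|}\,\Phi$ at the points of
$V\setminus\dM_0$. Along the boundary it gives $v\cdot\tau=f'(0)$, so
$$
(T\cdot\tau)^2/|Q|=(v\cdot\tau)^2
$$
is constant on each of the two sides. Let us approach $p$ along a curve in
$V$ which is transversal to $\dM_0$. The numerator vanishes at least to
second order, while $Q$ has a simple zero. So both constants are zero, and
$T\cdot\tau=0$ on $V$. Hence $\tau=(1-t)^2\tau_2$ with $\tau_2$ smooth, and
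$\tau_2(p)\neq0$. The order of vanishing of $\tau$ is therefore locally
constant on all of $\dM$, and by connectedness it equals two.

(ii) Near a non-null point we have $f=O(x^2)$, so \eqref{zeta} shows that
$\ze(d\rho,d\rho)$ vanishes to second order along the boundary. By density
this holds along all of $\dM$. Also, $\ze(d\rho)$ vanishes on $\dM$. So the
matrix of $\ze$ in the coframe $(d\rho/\rho,dz^i)$ is smooth. Its determinant
is a nowhere vanishing multiple of $\tau/\rho^2$. Since
$G^{-1}=(\tau/\rho^2)\ze$, the claim follows from (i).

(iii) Take polar coordinates around any boundary point. By (i) and Taylor
expansion of $(1-t)^2/\tau$ at $t=1$,
$$
\Phi=\frac{A(t,z)}{1-t}+B(z)\log(1-t),
$$
where $A$ and $B$ are smooth and $A>0$ on the boundary. Up to smooth terms,
the right hand side of \eqref{G} thus equals
$$
\tau\log(1-t)\big(\tfrac12B\,dQ+Q\,dB\big).
$$
The left hand side of \eqref{G} is smooth, but $(1-t)^2\log(1-t)$ is not. So
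the bracket, which is independent of $t$, vanishes. Hence $QB^2$ is constant
on $V$. The length element of $c_z$ is $\sqrt{|Q|}\,d\Phi$, so $m^2=|Q|B^2$
on $V\setminus\dM_0$. It follows that $m^2$ extends to a locally constant
function on $\dM$ which vanishes on $\dM_0$. So $m=0$ and $QB^2=0$
everywhere. As $Q\neq0$ on a dense set, we get $B=0$ and $1/\Phi=(1-t)/A$.
\end{proof}

\subsection{Squared distance functions}\label{3.3}
We continue to assume $\dM_0\neq\emptyset$. Distance functions are singular
along null cones, but their signed squares are not.

\begin{definition}
An \emph{adapted squared distance} on an open set $U\subset\barm$ is a
function $\si\in C^\infty(U\cap M)$ such that $E=\frac12g^{-1}(d\si)$
satisfies $g(E,E)=\si$, and $E=-\rho v$ for a smooth vector field $v$ with
$d\rho(v)=1$ along $\dM$.
\end{definition}

The last condition does not depend on the choice of $\rho$. In polar
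coordinates we may take $\rho=1/\Phi$ by Proposition \ref{null}, and then
$\tau\Phi T=-\rho\partial_\rho$. So by Lemma \ref{gauss}, the functions
$Q\Phi^2$ provide adapted squared distances near every boundary point.

\begin{lemma}\label{square}
Let $\si$ be an adapted squared distance on $U$.

(i) There is a collar of $U\cap\dM$ in which $g$ has the form \eqref{B}, with
$E=-\rho\partial_\rho$ and $\si=s/\rho^2$.

(ii) Any other adapted squared distance near a point of $U\cap\dM$ equals
$\si+2w/\rho$ with $w$ smooth. Each germ of a smooth function on $\dM$ is the
boundary value of exactly one germ of such a function $w$.
\end{lemma}
\begin{proof}
(i) Write $E=-\rho_0v$ for a defining function $\rho_0$. The flow of $v$
gives a collar $(x,z)$ with $v=\partial_x$ and $\rho_0=x+O(x^2)$. Then
$$
\rho=x\exp\int_0^x\Big(\frac1{\rho_0(x',z)}-\frac1{x'}\Big)dx'
$$
is a defining function, and $E=-\rho\partial_\rho$ in the collar $(\rho,z)$.
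From $E\cdot\si=2g(E,E)=2\si$ we get $\si=s(z)/\rho^2$. Here $s$ is smooth
because $\si$ is smooth in the interior. The equation $2g(E,\cdot)=d\si$
gives the first two terms of \eqref{B}. Smoothness of $h$ and non-degeneracy
of \eqref{matrix} follow from Proposition \ref{null}(ii).

(ii) If $\tilde\si$ is adapted, then $\tilde E=E+\rho\xi$ for a smooth vector
field $\xi$ tangent to $\dM$. So
$\tilde\si-\si=2\rho^{-1}G(E,\xi)+G(\xi,\xi)$, which has the required form
since $G$ is a b-metric. Conversely, let $\tilde\si=\si+2w/\rho$ with $w$
smooth, and put
$$
\omega=\rho\,d(w/\rho)=(\rho\,\partial_\rho w-w)\tfrac{d\rho}\rho+d_zw.
$$
Then $\tilde E=E+\rho\,G^{-1}(\omega)$, where $G^{-1}(\omega)$ is smooth and
tangent to $\dM$. So $\tilde E$ behaves as required at the boundary. Moreover,
$g(\tilde E,\tilde E)=\si+2E\cdot(w/\rho)+G^{-1}(\omega,\omega)$. This equals
$\tilde\si$ if and only if
$$
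2\partial_\rho w=G^{-1}(\omega,\omega).
$$
On the right, $\partial_\rho w$ occurs only in the combination
$\rho\,\partial_\rho w$. So the equation is non-characteristic along the
boundary, and we conclude as in Lemma \ref{local}.
\end{proof}

\subsection{The classification}\label{3.4}
The freedom in Lemmas \ref{local} and \ref{square} is an arbitrary function
on the boundary. This allows us to glue the local normal forms.

\begin{thm}\label{main}
Let $\barm$ be a smooth manifold of dimension $n+1\geq2$ with connected
boundary, and let $g$ be a pseudo-Riemannian metric on its interior. Then $g$
is projectively extendible if and only if one of the following holds.
\begin{itemize}
\item[(a)] In some collar of $\dM$, $g$ has the form \eqref{A}.
\item[(b)] In some collar of $\dM$, $g$ has the form \eqref{B}, and $s$ has a
zero.
\end{itemize}
Case (a) occurs exactly when there are no null points, and case (b) exactly
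when there are. In case (a), $g$ is projectively compact of order $\al$ if
and only if $f$ vanishes at $0$ to order exactly $2/\al$. In case (b), $g$ is
projectively compact of order one.
\end{thm}
\begin{proof}
By Propositions \ref{basic} and \ref{suff}, it only remains to construct the
collars for a projectively extendible metric.

Suppose first that $\dM_0=\emptyset$. Cover $\dM$ by a locally finite family
of open sets carrying adapted distance functions $r_i$. Choose a subordinate
partition of unity $\varphi_i$ on a neighborhood of $\dM$, and put
$r_*=\sum\varphi_ir_i$. By Lemma \ref{local}(ii), each $r_*-r_i$ is smooth
where it is defined. By the same lemma, at each boundary point there is a
unique germ of an adapted distance function $r$ such that $r-r_*$ vanishes on
$\dM$. By uniqueness these germs fit together. They define an adapted
distance function $r$ on a neighborhood of $\dM$.

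Near each $p\in\dM$, Lemma \ref{local}(i) provides $x_p$ and $f_p$ with
$dr=-dx_p/f_p(x_p)$. As $f_p(0)=0$, the function $r$ tends to $+\infty$ at
the boundary. So $x_p=\chi_p(r)$ for a decreasing function $\chi_p$ defined
for large arguments. If the local collars for $p$ and $p'$ share a boundary
point, then restriction to a transversal curve through it shows that
$\chi_{p'}=\psi\circ\chi_p$, where $\psi$ is a germ at $0$ of a
diffeomorphism of $[0,\infty)$. By connectedness, any two of the germs
$\chi_p$ are related in this way. So for fixed $p_0$, the function
$x=\chi_{p_0}(r)$ is a defining function along all of $\dM$, and
$dr=-dx/f(x)$ with $f=f_{p_0}$. Replacing $x_p$ by $\psi(x_p)$ preserves the
form \eqref{A}, since it multiplies both $f_p$ and $h$ by $\psi'$. Hence $g$
has the form \eqref{A} in the collar given by the flow of $v/dx(v)$.

Now suppose that $\dM_0\neq\emptyset$. We form $\si_*=\sum\varphi_i\si_i$
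from local adapted squared distances. By Lemma \ref{square}(ii), at each
boundary point there is a unique germ of an adapted squared distance $\si$
for which the smooth function $\rho(\si-\si_*)$ vanishes on $\dM$. Again
these germs fit together, and Lemma \ref{square}(i) gives the collar. By
Proposition \ref{suff}, $s$ vanishes at the null points.
\end{proof}

If $f$ has finite order, it can be normalized further. This amounts to the
normal form of the vector field $f\partial_x$ on the line, compare \cite{Tak}.

\begin{thm}\label{finite}
Let $\barm$ and $g$ be as in Theorem \ref{main}, and let $\al>0$. Then $g$ is
projectively compact of order $\al$ if and only if either $\al=1$ and case
(b) holds, or $k=2/\al$ is an integer and in some collar
\begin{equation}\label{normal}
g=C\frac{d\rho^2}{\rho^{2k}}+\frac h{\rho^k},\qquad
C=\begin{cases}\ep m^2&\text{if }k=1,\\
\ep(1+m\rho^{k-1})^2&\text{if }k\geq2.\end{cases}
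\end{equation}
Here $h$ is tangential and non-degenerate on $T\dM$, $\ep=\pm1$, and $m$ is a
real constant, positive if $k=1$. Both $\ep$ and $m$ are determined by $g$.

In particular, a projectively compact metric admits the form \eqref{CGform}
near $p\in\dM$ if and only if $p$ is not a null point. This is automatic if
$\al\neq1$ or if $g$ is definite. For $k\geq2$, the function $C$ in
\eqref{CGform} can be chosen constant if and only if the residue $m$ vanishes.
\end{thm}
\begin{proof}
Absorbing $\sqrt{|C|}$ into $h$, we see that \eqref{normal} is the case
$f=\rho^k/\sqrt{|C|}$ of \eqref{A}. The constant $m$ is the residue and $\ep$
is the sign of $K$ on the boundary, so both are invariants. By Theorem
\ref{main}, we have to bring an arbitrary $f$ of order $k$ to this form by a
substitution $\rho=xe^{\ell(x)}$. For $k=1$, a primitive of $dx/f$ has the
form $m(\log x+\ell(x))$ with $m=1/f'(0)>0$ and $\ell$ smooth. This gives
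$dx/f=m\,d\rho/\rho$. For $k\geq2$, write a primitive as
$$
-\frac{A(x)}{(k-1)x^{k-1}}+m\log x
$$
with $A$ smooth and $A(0)>0$. By the implicit function theorem, the equation
$$
e^{-(k-1)\ell}-(k-1)m\,x^{k-1}\ell=A(x)
$$
has a smooth solution $\ell(x)$ near $0$. The primitive then equals
$-\rho^{1-k}/(k-1)+m\log\rho$, so $dx/f=(1+m\rho^{k-1})\rho^{-k}d\rho$.

By Lemma \ref{local}, the same normalization applies locally near every
non-null point, and \eqref{normal} is a special case of \eqref{CGform}.
Conversely, if \eqref{CGform} holds near $p$, then $K_p$ is a positive
multiple of $C\,d\rho^2$, so $p$ is not null. A definite metric has no null
geodesics and hence no null points. Finally, if $C$ in \eqref{CGform} is
constant, then the length element of a transversal curve differs from
$\sqrt{|C|}\rho^{-k}d\rho$ by a smooth form. For $k\geq2$ this gives $m=0$.
\end{proof}

\begin{remark}
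(i) For a flat metric $\eta$ of any signature on $\mathbb R^{n+1}$, write
points as $z/\rho$ with $z$ in the Euclidean unit sphere. This gives
\eqref{B} with $s=\eta(z,z)$ and $h=\eta(dz,dz)$. For the spatial
Schwarzschild metric one has $k=2$, and $m$ is the mass. Taking
$f(x)=e^{-1/x}$ in \eqref{A} gives projectively extendible metrics which are
not projectively compact of any order.

(ii) For order one, $m$ is the constant mass aspect of \cite{BCH}, and the
freedom in Lemma \ref{local}(ii) corresponds to the supertranslations of
general relativity. In \cite{CG4}, vanishing of the mass aspect is derived
from a condition on the Ricci curvature. Proposition \ref{null} derives it
instead from smoothness at one null point.

(iii) Consider case (b) with $n\geq2$. On $\dM_\pm$, the boundary value of
$\si g^{-1}$ is independent of the choice of $\si$ by Lemma \ref{square}.
Inverting \eqref{matrix} shows that it is the inverse of the metric
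$h/s-ds^2/(4s^2)$. Where $s=0$, non-degeneracy of \eqref{matrix} means that
$ds\neq0$ and that $h$ is non-degenerate on $\ker ds$. So these metrics on
$\dM_\pm$ have the form \eqref{CGform} with $k=1$. They are projectively
compact of order two, with boundary $\dM_0$. This part of the Ricci-flat
picture of \cite{CG1} thus needs no curvature assumption.
\end{remark}

\subsection{Detecting the order along one geodesic}\label{3.5}
By Theorem \ref{main}, $\tau$ vanishes to the same order
$k\in\{1,2,\dots,\infty\}$ at all boundary points. So projective compactness
can be tested at any one of them.

\begin{prop}\label{ricci}
Let $g$ be projectively extendible, and let $c:[0,\delta)\to\barm$ be a
$D$-geodesic which starts transversally at a boundary point. Then $g$ is
projectively compact of some order if and only if $t^2\Ric^g(c',c')$ is
bounded above as $t\to0$. If the order is $2/k$, then this expression
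converges to $nk(k-2)/4$.
\end{prop}
\begin{proof}
Put $\phi=\sqrt{\tau\circ c}$. The transformation law for the Ricci tensor
under the projective change $\nabla=D-d\log\sqrt\tau$ gives
$$
\Ric^g(c',c')=\Ric^D(c',c')+n\,\phi''/\phi ,
$$
and the first summand is bounded. If $k$ is finite, then $\phi$ is a smooth
positive multiple of $t^{k/2}$, which gives the limit.

Conversely, assume that $t^2\phi''/\phi$ is bounded above on $(0,t_1]$. The
function $a=t\phi'/\phi$ satisfies $ta'=a-a^2+t^2\phi''/\phi$. So there is
$L>0$ such that $ta'\leq-a^2/2$ wherever $a\geq L$. Suppose that $a(t_0)>L$.
Then $a>L$ on $(0,t_0]$, and $t(1/a)'\geq\frac12$ there. This forces $1/a$ to
become negative as $t\to0$, a contradiction. Hence $a\leq L$, and
$\phi(t)\geq\phi(t_1)(t/t_1)^L$. So $k$ is finite, and Theorem \ref{main}
applies.
\end{proof}

\subsection{Degenerate solutions of the metricity equation}\label{3.6}
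So far, the boundary was given as a smooth hypersurface. Now let $N$ be a
manifold of dimension $n+1\geq2$ without boundary, endowed with a projective
structure. Let $D$ be the connection in this class which preserves a density
$\nu$, and let $\ze$ be any solution of \eqref{met}. Put $\tau=\det\ze$ and
$K=\adj\ze$. On $\Omega=\{\tau\neq0\}$, the Levi-Civita connection of
$g=(|\tau|\ze)^{-1}$ is $D-\frac{d\tau}{2\tau}$, see \cite{EM}. Flood and
Gover \cite{FG} showed that $\Omega$ is bounded by a smooth hypersurface if
the tractor associated to $\ze$ has constant corank zero or one. The general
situation is as follows.

\begin{thm}\label{locus}
Let $p$ be a point in the topological boundary of $\Omega$. Then $\ze_p$ has
corank one or two. There is a coordinate box around $p$, with first
coordinate $x$, on which $\tau=uF(x)$ for a smooth nowhere vanishing function
$u$ and a smooth function $F$ of one variable. If the corank is two, one can
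take $F(x)=x^2$.

Hence each component of the part of $\Omega$ in this box is a slab, and
Theorem \ref{main} describes $g$ along each of its faces inside the box. If
$\tau$ vanishes at $p$ to finite order $k$, then near $p$ the set
$\{\tau=0\}$ is a smooth hypersurface, and $g$ is projectively compact of
order $2/k$ on both sides of it.
\end{thm}
\begin{proof}
Let $l$ be the rank of $\ze_p$. Choose coordinates $(z,y^1,\dots,y^l)$
centered at $p$ such that $\ze(dy^i,dy^j)$ is invertible, and put
$\Sigma=\{y=0\}$. The fields $\ze(dy^i)$ span a complement to $T_p\Sigma$.
For $z\in\Sigma$ and small $\eta\in\mathbb R^l$, let $\Psi(z,\eta)$ be the
image of $z$ under the time-one flow of $\ze(\sum\eta_i\,dy^i)$. Then $\Psi$
is a diffeomorphism near $(p,0)$. Integrating the first identity in
\eqref{ids} along the flow lines gives
\begin{equation}\label{flow}
\tau(\Psi(z,\eta))=u(z,\eta)\,\tau(z)
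\end{equation}
with $u$ smooth and positive. If the corank is one, then $\Sigma$ is a curve
and this is the required formula.

Otherwise $K_p=0$. Choose $q\in\Omega$ in a convex normal neighborhood of
$p$, and let $R$ be the radial vector field of the normal coordinates
$Y=(\exp^D_q)^{-1}$. By \eqref{ids} we have $K(R,R)=K_q(Y,Y)$, and this
function has non-zero differential at $p$. So $(DK)_p\neq0$. By Lemma
\ref{corank} the corank is two, and we may use the coordinates of that lemma,
with $z=(a,b)$.

On the surface $\Sigma$, the equation $\partial_b\tau=0$ defines a smooth
curve $b=\psi(a)=O(a^2)$, and $e(a):=\tau(a,\psi(a))=O(a^3)$. Along this
curve, the identity $\ze(\beta)\cdot\tau=2\beta(\mu)\tau$ reads
$$
(2a+O(a^2))\,e'(a)=(2+O(a))\,e(a).
$$
So the smooth function $e/a$ satisfies a homogeneous linear first order
equation with a smooth coefficient. It vanishes at $a=0$, and hence
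identically. Thus $\tau$ and $\partial_b\tau$ both vanish on the curve, while
$\partial_b^2\tau\neq0$. Therefore $\tau|_\Sigma$ is a nowhere vanishing
multiple of $x^2$, where $x=b-\psi(a)$. Now \eqref{flow} gives the claim.

Along a face of a slab, $D$ is smooth and $\tau$ vanishes, so $g$ is
projectively extendible there. The remaining statements follow from Theorem
\ref{main} and Proposition \ref{basic}(ii).
\end{proof}

\end{document}
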